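\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\ba}{\mathbf a}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Exact stripe ground states in a superfluid helium-3 film}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
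We study the Ginzburg--Landau energy of superfluid $^3$He between two specular walls. Vorontsov and Sauls predicted that such a film breaks translation invariance beyond a critical thickness, and left open which pattern has least energy. We settle this question at the onset of the modulated phase. For the weak-coupling coefficients, ground states are uniform up to the critical thickness. On an interval of larger thicknesses the ground state is unique up to symmetries, and it consists of straight periodic stripes. The competitors are all complex $3\times3$ matrix fields which are periodic with respect to some lattice, and the interval does not depend on the lattice. We also show that small strong-coupling corrections favouring the A phase produce a single, first-order transition from that phase to the stripes. The proof rests on a sum-of-squares identity for the leading part of the energy, and on a construction of null Lagrangians which absorbs the remainder.
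\end{abstract}

\section{Introduction}

In superfluid $^3$He, Cooper pairs have spin one and orbital angular momentum one. The order parameter is therefore a complex $3\times3$ matrix $A$, with rows indexed by spin and columns by orbital directions \cite{VW}. The \emph{B phase} is represented by multiples of the identity, the \emph{planar phase} by multiples of $\diag(1,1,0)$, and the chiral \emph{A phase} by multiples of $e_1\otimes(1,i,0)$.

A wall with normal $e_3$ suppresses the third column of $A$. A thin film is thus planar or chiral, while a thick film is close to the B phase. Vorontsov and Sauls \cite{VS} found that the planar phase first becomes unstable at a nonzero wave number, and predicted an intermediate phase with crystalline order, now called a pair density wave. All wave vectors on a circle become unstable together, so linear analysis does not determine the pattern. They computed a one-dimensional \emph{stripe} solution, and pointed out that it had not been compared with two-dimensional structures such as a triangular lattice. Stripes were studied further within Ginzburg--Landau theory in \cite{WS,Ao}, again under a one-dimensional ansatz.

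Experiments have since given evidence of a modulated phase \cite{Le,Sh}, and the measurements in \cite{Le} were interpreted in terms of a two-dimensional ``polka-dot'' pattern. Senarath Yapa, Boyack and Maciejko \cite{SBM} derived a Landau expansion at both ends of the unstable range. On the side of the B phase they found a cubic term, which favours a triangular lattice. On the side of the planar phase the cubic term vanishes, and they left the selection of the pattern unresolved. They also asked whether the transition from the A phase is continuous once strong-coupling corrections are included; the computations of \cite{WS} indicate that it is not.

We answer both questions near weak coupling. By a \emph{ground state} we mean a minimizer of the mean energy among all periodic configurations, the period lattice being free as well. Let $D$ be the thickness of the film, $\xi$ the coherence length, and $D_*=4\pi\xi/\sqrt3$.

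\medskip
\noindent\textbf{Theorem.} \emph{For the weak-coupling coefficients, there is $D_1>D_*$ with the following properties. If $D\le D_*$, the ground states are the uniform planar and A phases. If $D_*<D\le D_1$, there is exactly one ground state up to symmetries, and it is a periodic array of straight stripes. After a small correction of the coefficients in favour of the A phase, the ground state jumps from the uniform A phase to stripes at a single thickness close to $D_*$.}
\medskip

The precise statements are Proposition~\ref{p:thin} and Theorems~\ref{t:main} and~\ref{t:first}. The threshold $D_*$ and the limiting period $2\sqrt3D$ agree with the linear analysis in \cite{WS}. Our results concern the thin side of the modulated range only, so they do not contradict the observations of \cite{Le} or the prediction of \cite{SBM} near the B phase. The constant $D_1$ is not explicit.

Exact optimality of stripes is known for some scalar models with competing interactions: for spin systems \cite{GS}, and for sharp-interface energies \cite{DR1,DR2}, including the Ohta--Kawasaki energy \cite{R1,R2}. We know of no such result for $^3$He. As in \cite{Th,GS,DR1,DR2}, we combine the rigidity of a limit problem with a perturbation argument which is uniform in the size of the system. A calibration followed by the absorption of a signed remainder is also the scheme of \cite{R2}. Our identities are different, since the energy is local and the order parameter has eighteen real components, with degenerate vacua and possible vortices. We also borrow the $P$-function $w^2+|\nabla w|^2$ from the theory of maximum principles \cite{Sp}, and the description of a pattern by its local phase and direction from \cite{CN}.

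Section~\ref{s:model} presents the model and Section~\ref{s:stripes} defines the stripes. Thin films are treated in Section~\ref{s:thin}. The main theorem is proved in Section~\ref{s:main}, and the first-order transition is deduced in Section~\ref{s:first}. Appendix~\ref{a:null} constructs the null Lagrangians, and Appendix~\ref{a:sos} contains the computation of the leading-order energy.

\section{Model}\label{s:model}

The film occupies $\R^2\times(0,D)$, with coordinates $(x,z)$. Its free energy density \cite{VW,WS,SBM} is
\[
K\big(|\nabla A|^2+|\dv A|^2+\partial_kA_{\mu j}\,\partial_j\bar A_{\mu k}\big)+\alpha|A|^2+\sum_{j=1}^5\beta_jI_j(A),
\]
where $K>0>\alpha$, the divergence is taken row by row, and
\[
I_1=|\tr AA^T|^2,\quad I_2=|A|^4,\quad I_3=|AA^T|^2,\quad I_4=|AA^*|^2,\quad I_5=|A^TA|^2 .
\]
We set $\xi^2=K/|\alpha|$. In the weak-coupling limit, $\beta$ is a positive multiple of
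\[
\beta^0=(-1,2,2,2,-2).
\]
The multiple is removed by scaling $A$, and we always take $\beta$ close to $\beta^0$. Specular walls impose $Ae_3=0$, with natural boundary conditions for the other two columns.

We rescale the thickness to $d=\pi/\kappa$, where $\kappa=\sqrt3$, and write $\langle\cdot\rangle$ for the mean over $z\in(0,d)$. A field $A\in H^1_{loc}(\R^2\times[0,d];\mathbb C^{3\times3})$ is \emph{admissible} if $Ae_3=0$ on the walls and $A$ is periodic in $x$ with respect to some lattice $\Lambda$. For such fields the last two gradient terms have the same integral. With $\T=\R^2/\Lambda$, the mean energy becomes, up to normalization,
\begin{equation}\label{E}
E(A)=\frac1{|\T|}\int_\T\big\langle|\nabla A|^2+2|\dv A|^2+t f_\beta(A)\big\rangle\,dx,
\qquad f_\beta=16-16|A|^2+2\sum_j\beta_jI_j ,
\end{equation}
where $t=(D/D_*)^2$. Ground states are the minimizers of $E$ among all admissible fields.

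For each fixed lattice a minimizer exists by the direct method. Critical points of $E$ will be called \emph{solutions}. The reflection $A(x,-z)=A(x,z)J_3$ extends a solution across the walls; here $J_i$ is the matrix which changes the sign of the $i$-th coordinate. The extension solves a strongly elliptic system with constant coefficients and a cubic, hence subcritical, nonlinearity. In particular solutions are smooth.

The \emph{symmetries} of $E$ are complex conjugation, the isometries of the film, and left multiplication by
\[
\mathcal K=\{e^{i\phi}R:\ \phi\in\R,\ R\in O(3)\},\qquad\text{with Lie algebra }\mathfrak k=i\R\,\Id\oplus\mathfrak{so}(3).
\]
We let an isometry with linear part $R$ act on the values of $A$ by $A\mapsto RAR^T$.

\section{Uniform states and stripe configurations}\label{s:stripes}

Let $\Pi=\diag(1,1,0)$, and define the planar and chiral orbits
\[
\cV_P=\mathcal K\Pi,\qquad \cV_A=\mathcal K\big(e_1\otimes(1,i,0)\big)\cup\mathcal K\big(e_1\otimes(1,-i,0)\big).
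\]
For $V$ in one of these sets, $f_\beta(sV)=16-32s^2+8\beta_Vs^4$, where $\beta_V$ is respectively
\[
\beta_P=\beta_1+\beta_2+\tfrac12(\beta_3+\beta_4+\beta_5)\qquad\text{or}\qquad\beta_A=\beta_2+\beta_4+\beta_5 .
\]
Both numbers equal $2$ at $\beta^0$. The \emph{uniform A phases} are the constants $\sqrt{2/\beta_A}\,V$ with $V\in\cV_A$. Their energy is
\[
E_A=t(16-32/\beta_A).
\]

Following \cite{VS,WS}, we look for stripes in a symmetry class. Let $\mathcal H^s$ consist of the real $H^1$ profiles $\Sigma(\theta,z)$, $\theta\in\R/2\pi\mathbb Z$, with $\Sigma e_3=0$ on the walls and
\begin{equation}\label{class}
\begin{aligned}
\Sigma(-\theta,z)&=J_1\Sigma(\theta,z)J_1,&\Sigma(\theta,z)&=J_2\Sigma(\theta,z)J_2,\\
\Sigma(\theta,d-z)&=J_3\Sigma(\theta,z)J_3,&\Sigma(\theta+\pi,z)&=J_3\Sigma(\theta,z).
\end{aligned}
\end{equation}
Set
\[
E_S=\min\big\{E\big(\Sigma(kx_1,z)\big):\ \Sigma\in\mathcal H^s,\ \tfrac12\le k\le\tfrac32\big\}.
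\]
The minimum is attained, by the direct method. We fix one minimizing pair $(\Sigma,k)$, and call \emph{stripes} the images of $\Sigma(kx_1,z)$ under the symmetries. The class $\mathcal H^s$ is the fixed set of a finite group of symmetries, so stripes are solutions by the principle of symmetric criticality \cite{Pa}.

\section{Films below the critical thickness}\label{s:thin}

The weak-coupling potential is an average over the Fermi sphere \cite{VW}. Computing the fourth moments of $\nu\in\mathbb S^2$ gives
\begin{equation}\label{W}
f_{\beta^0}=W-8|Ae_3|^2,\qquad
W=\frac{30}{4\pi}\int_{\mathbb S^2}\Big[\big(|A\nu|^2-|\Pi\nu|^2\big)^2+|A\nu\times\overline{A\nu}|^2\Big]d\nu .
\end{equation}
Thus $W=|\cW(A)|^2$, for a polynomial map $\cW$ of degree two with values in a Euclidean space. The first term in $W$ equals $\Phi(\re A^*A-\Pi)$, where
\[
\Phi(S)=2(\tr S)^2+4|S|^2 .
\]
In particular $|Ae_3|^4\le CW$ and $|A|^4\le C(1+W)$.

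\begin{lem}\label{l:vac}
The zero set of $W$ is $\cV=\cV_P\cup\cV_A$. For $V\in\cV_A$, the kernel of $\cW'(V)$ is the tangent space to $\cV_A$. The kernel of $\cW'(\Pi)$ is $\mathfrak k\Pi\oplus\R\,e_3\otimes e_3$.
\end{lem}

\begin{proof}
If $W(A)=0$, the columns of $A$ are $e^{i\phi_1}a_1$, $e^{i\phi_2}a_2$ and $0$, with real unit vectors $a_1,a_2$. The remaining conditions are $\cos(\phi_1-\phi_2)\,a_1\cdot a_2=0$ and $\sin(\phi_1-\phi_2)\,a_1\times a_2=0$, and they describe $\cV$.

The equation $\cW'(\Pi)H=0$ reads $\Pi\nu\cdot(\re H)\nu=0$ and $\Pi\nu\times(\im H)\nu=0$ for all $\nu$. Hence $\Pi\re H$ is antisymmetric and $\im H\in\R\Pi$. For $V=e_1\otimes(1,i,0)$ the equation reads
\[
(\nu_1-i\nu_2)H\nu\in L:=i\R e_1+\R e_2+\R e_3 .
\]
Varying the azimuth of $\nu$, we find $H=a\otimes(1,i,0)$ with $a\in L$.
\end{proof}

Expand the first two columns of $A$ in the functions $\cos j\kappa z$, and the third one in $\sin j\kappa z$. We call the $j$-th term \emph{mode} $j$, and write
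\[
A=A^{(0)}+A^{(1)}+A^{(+)},\qquad A^{(1)}=\big(\kappa^{-1}\mathbf p\cos\kappa z\ \big|\ \mathbf w\sin\kappa z\big).
\]
Here $\mathbf p(x)\in\mathbb C^{3\times2}$, $\mathbf w(x)\in\mathbb C^3$, and $A^{(+)}$ collects the modes $j\ge2$. For each row $(p,w)$ of $(\mathbf p,\mathbf w)$, put
\[
\cD(p,w)=\tfrac1{\sqrt2}\big(\tfrac1{\sqrt3}\curl p,\ \dv p+w,\ p-\nabla w\big).
\]
Then $\cD(p,w)=0$ exactly when $p=\nabla w$ and $\Delta w+w=0$.

\begin{lem}\label{l:q}
Let $q(A)=\langle|\nabla A|^2+2|\dv A|^2-8|Ae_3|^2\rangle$, and
\[
q_+(A)=q(A^{(0)})+|\cD(\mathbf p,\mathbf w)|^2+q(A^{(+)}).
\]
Then $\int_\T q(A)=\int_\T q_+(A)$. The three terms of $q_+$ are pointwise nonnegative, and
$q(A^{(+)})\ge\frac13\langle|\nabla A^{(+)}|^2\rangle\ge4\langle|A^{(+)}|^2\rangle$.
\end{lem}

\begin{proof}
Different modes are orthogonal for $q$. We have $A^{(0)}e_3=0$ and $\langle|\partial_zA^{(+)}|^2\rangle\ge12\langle|A^{(+)}|^2\rangle$. A row of $A^{(1)}$ contributes
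\[
\tfrac12\big(\tfrac13|\nabla p|^2+|p|^2+|\nabla w|^2-5|w|^2+\tfrac23|\dv p+3w|^2\big).
\]
This has the same integral as $|\cD(p,w)|^2$, since $\int|\nabla p|^2=\int|\curl p|^2+|\dv p|^2$ and $\int\bar w\dv p=-\int p\cdot\nabla\bar w$.
\end{proof}

Consequently $E(A)$ is the mean over $\T$ of the density
\begin{equation}\label{e}
e=q_+(A)+\big\langle tf_\beta(A)+8|Ae_3|^2\big\rangle .
\end{equation}

\begin{prop}\label{p:thin}
If $\beta=\beta^0$ and $0<t\le1$, the ground states are the constants in $\cV$.
\end{prop}

\begin{proof}
Here $e=q_++\langle tW+8(1-t)|Ae_3|^2\rangle\ge0$. If $e\equiv0$, then $W=0$ gives $\mathbf w=0$. Next $q_+=0$ gives $\mathbf p=0$, $A^{(+)}=0$ and $\nabla A^{(0)}=0$.
\end{proof}

\section{Films just above the critical thickness}\label{s:main}

Our main result involves the constant
\begin{equation}\label{g}
g=\tfrac14G_0+\tfrac18G_1=0.7507\ldots,\qquad G_0=\tfrac54+\tfrac{148}{231},\quad G_1=\tfrac{224}{177}+\tfrac{187}{195}.
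\end{equation}

\begin{thm}\label{t:main}
For every $\Gamma>0$ there is $\eps_0>0$ with the following property. Let $t=1+\eps$, $0<\eps\le\eps_0$ and $|\beta-\beta^0|\le\Gamma\eps^2$. Then every admissible field satisfies
\[
E(A)\ge\min(E_S,E_A).
\]
The ground states are exactly the stripes if $E_S<E_A$, the uniform A phases if $E_A<E_S$, and both if $E_S=E_A$. Moreover, as $\eps\to0$ we have $k\to1$,
\begin{equation}\label{asy}
E_S=8(\beta_P-2)-\eps^2/g+O(\eps^{5/2}),\qquad E_A=8(\beta_A-2)+O(\eps^3),
\end{equation}
and, after left multiplication by a diagonal matrix of signs,
\[
\Sigma=\Pi+\sqrt{\eps/g}\ e_3\otimes\big(-\kappa^{-1}\sin\theta\cos\kappa z,\ 0,\ \cos\theta\sin\kappa z\big)+o(\sqrt\eps).
\]
\end{thm}

For $\beta=\beta^0$ we get $E_S<0=E_A$, so the stripes are the only ground states. They then also minimize the energy under all compactly supported perturbations, since such a perturbation can be repeated periodically.

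The proof occupies the rest of this section. We first write the energy as a sum of squares, up to an error $o(\eps^2)$. We then show that, modulo a divergence, this error is quadratic in the distance to the stripes, so that the squares absorb it.

Throughout, $\Gamma$ is fixed, constants may depend on it, and $o(1)$ refers to $\eps\to0$, uniformly in $\beta$, in the lattice and in the solution considered. Write $f_\beta=f_{\beta^0}+\eps^2F$, so that $F$ is a quartic form with bounded coefficients and $\eps^2F(\Pi)=8(\beta_P-2)$. Set
\[
\mu=\eps^{-2}\big(q_++\langle W\rangle\big),\qquad m(x)^2=1+\int_{B_2(x)}\mu .
\]
Since $|Ae_3|^2\le C\sqrt W$ and $|F|\le C(1+W)$, we have
\begin{equation}\label{rough}
\eps^{-2}e\ge\tfrac12\mu-C .
\end{equation}

\subsection{The energy near a vacuum}

Suppose that $A^{(0)}(x)$ is close to $\cV_P$, and let $U(x)\Pi$, with $U(x)\in\mathcal K$, be the nearest point of $\cV_P$. The \emph{frame} $U$ is locally smooth, and is unique up to $U\mapsto UJ_3$. We write
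\begin{equation}\label{data}
A=U\big(\Pi+\sqrt\eps\,e_3\otimes u+\eps h\big),\quad u=(\kappa^{-1}p\cos\kappa z,\ w\sin\kappa z),\quad U^{-1}\nabla U=\eps\Omega .
\end{equation}
Here $p$ and $w$ are real, and $h(x,\cdot)$ lies in the following space $\mathbb H$. It consists of the $H^1(0,d)$ matrix functions whose third column vanishes at $0$ and $d$, whose mode $0$ is orthogonal to $\mathfrak k\Pi$, and whose mode $1$ has a purely imaginary third row. We call $\ba=(p,w,h,\Omega)$ the \emph{data} of $A$, and write $\cD u=\cD(p,w)$. Note that
\begin{equation}\label{flat}
\curl\Omega=-\eps[\Omega_1,\Omega_2].
\end{equation}
In what follows, $C^j$ norms include derivatives in $z$.

\begin{lem}\label{l:reg}
Let $M>1$, let $\eps M$ be small, and let $A$ be a solution. The set $\{m<M\}$ is the disjoint union of open sets $\cO_P$ and $\cO_A$, on which $A$ stays within $C\sqrt{\eps M}$ of $\cV_P$ and of $\cV_A$ respectively.
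\begin{itemize}
\item[(i)] If $x\in\cO_P$, then on $B_1(x)$ we have $\|(p,w)\|_{C^j}^2+\|(h,\Omega)\|_{C^j}\le C_j\,m(x)$ for all $j$, with $C_j$ independent of $M$.
\item[(ii)] Let $\tilde A$ be a second solution, with constant frame. Suppose that a disc $B_3$ lies in the set $\cO_P$ of both solutions. Then for $r<3$,
\[
\|\ba-\tilde\ba\|_{C^j(B_r)}\le C(M,j,r)\,\|\ba-\tilde\ba\|_{L^2(B_3)} .
\]
\item[(iii)] On $\cO_A$ we have $e\ge q_++E_A$, with equality only where $A(x,\cdot)$ takes its values among the uniform A phases.
\end{itemize}
\end{lem}

\begin{proof}
Let $m=m(x)<M$. Norms are taken over $B_r(x)\times(0,d)$, with $r$ decreasing from $2$ to $1$ as we proceed. By definition of $m$,
\[
\|\nabla A^{(0)}\|_2+\|A^{(+)}\|_{H^1}+\|\cD(\mathbf p,\mathbf w)\|_2+\|\cW(A)\|_2\le C\eps m,\qquad\|\mathbf w\|_2\le C\sqrt{\eps m}.
\]
The identity $\Delta w+w=\dv(\nabla w-p)+(\dv p+w)$ and the div--curl estimate give, for the real or imaginary part of each row, the interior bound
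\begin{equation}\label{Dest}
\|(p,w)\|_{H^1}\le C\big(\|\cD(p,w)\|_2+\|w\|_2\big).
\end{equation}
Let $\hat A$ be the mean of $A^{(0)}$. Then $\|A-\hat A\|_{H^1}\le C\sqrt{\eps m}$, and hence $|\cW(\hat A)|\le C\sqrt{\eps m}$. As $\hat Ae_3=0$, Lemma~\ref{l:vac} shows that the nearest point $V\in\cV$ satisfies $|\hat A-V|\le C\sqrt{\eps m}$.

The difference $H=A-V$ solves $\mathcal LH=\mathcal G(H)$. Here $\mathcal L$ is the linearized operator at $V$ for $t=1$ and $\beta=\beta^0$, and $\mathcal G$ is a cubic polynomial with $\mathcal G(H)=O(|H|^2+\eps|H|+\eps^2)$ near $0$. Elliptic regularity gives $\|H\|_{C^j}\le C_j\sqrt{\eps m}$. This proves the first assertion, since $\cV_P$ and $\cV_A$ are disjoint compact sets.

(i) We may assume $V=\Pi$. Then $\|\cW'(\Pi)H\|_2\le C\eps m$. The part of $\cW'(\Pi)H$ which is odd in $\nu_3$ controls $He_3$ modulo $\R e_3$. By \eqref{Dest}, all of $A^{(1)}$ except its real third row is $O(\eps m)$ in $L^2$. The even part, averaged in $(x,z)$, gives $|\hat A-\Pi|\le C\eps m$, because $\hat A-\Pi$ is orthogonal to $\mathfrak k\Pi$. So if $\mathsf P$ is the projection onto the real third row of mode $1$, then $\|(1-\mathsf P)H\|_2\le C\eps m$.

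The operator $\mathcal L$ commutes with $\mathsf P$: the form $q$ acts separately on rows and modes, and $\cW'(\Pi)$ vanishes on real third rows. Writing $H=\sqrt\eps\,e_3\otimes\hat u+\eps\hat h$ with $\sqrt\eps\,e_3\otimes\hat u=\mathsf PH$, we obtain
\begin{equation}\label{fixed}
\mathcal L(e_3\otimes\hat u)=\eps^{-1/2}\mathsf P\mathcal G(H),\qquad\mathcal L\hat h=\eps^{-1}(1-\mathsf P)\mathcal G(H).
\end{equation}
Since $\|\mathcal G(H)\|_{C^j}\le C_j\eps m$, it follows that $\|\hat h\|_{C^j}\le C_jm$. Finally $U=\exp(\eps\psi)$, where $\psi$ is a function of the mode $0$ of $\hat h$ which is smooth uniformly in $\eps$. Thus $\|\psi\|_{C^j}\le C_jm$, and (i) follows from \eqref{data}.

(ii) Multiplying by constants in $\mathcal K$ and using Poincar\'e's inequality, we may assume that $\tilde U=\Id$, and that $U=\exp(\eps\psi)$ with $\psi$ bounded and $\|\psi\|_{L^2}\le C\|\Omega\|_{L^2}$. The pairs $(\hat u,\hat h)$ of the two solutions then differ by $O(\|\ba-\tilde\ba\|_{L^2})$ in $L^2$. The right-hand sides in \eqref{fixed} are polynomials in $(\hat u,\hat h)$ whose coefficients stay bounded as $\eps\to0$. Hence the difference solves a linear elliptic system with uniformly smooth coefficients. Interior estimates bound it in $C^j(B_r)$, and the data depend on $(\hat u,\hat h)$ in a uniformly smooth way.

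(iii) The potential $tf_\beta+8|Ae_3|^2$ is $\mathcal K$-invariant and tends to $W$ in $C^2_{loc}$. By Lemma~\ref{l:vac} it is strictly convex on a small fixed normal slice to $\cV_A$ at $V$, and has an interior minimizer there. This minimizer is fixed by the spin rotations which fix $V$, and by the rotations about $e_3$ compensated by a phase. It is therefore a multiple of $V$, and the minimum is $E_A$.
\end{proof}

The next statement is algebraic, and it holds for all smooth fields of the form \eqref{data}. It is proved in Appendix~\ref{a:sos}. That appendix defines a quadratic differential expression $h^\circ(w)\in\mathbb H$, and we call \emph{limit stripes} the data
\[
w=g^{-1/2}\cos(n\cdot x+\theta_0),\quad p=\nabla w,\quad h=h^\circ(w),\quad\Omega=0\qquad(|n|=1,\ \theta_0\in\R).
\]

\begin{prop}\label{p:sos}
There are polynomials $X$, $P$, $Z$ in $\ba$ and its $x$-derivatives, independent of $\eps$ and $\beta$, with $Z$ taking values in a Hilbert space, such that
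\begin{equation}\label{sos}
\eps^{-2}e=F(\Pi)-\frac1g+|\Xi|^2+\dv X+\sqrt\eps\,r_1,\qquad\Xi=\big(\eps^{-1/2}(\cD u+\eps P),\ Z\big).
\end{equation}
Here $r_1$ is a polynomial of the same kind, with coefficients bounded as $\eps\to0$. All terms are equivariant under the symmetries and under $U\mapsto UJ_3$. In addition:
\begin{itemize}
\item[(i)] $X$ has degree at most $4$ if $p,w$ are given degree $1$ and $h,\Omega$ degree $2$.
\item[(ii)] The smooth solutions of $\cD u=0$, $Z=0$ on a disc are the limit stripes. The solutions of the linearization of this system at a limit stripe are the derivatives of that family with respect to $(n,\theta_0)$.
\end{itemize}
\end{prop}

\subsection{The stripes near onset}

\begin{lem}\label{l:stripe}
The expansion \eqref{asy} holds, and $k\to1$. After left multiplication by a diagonal matrix of signs, the stripe $\Sigma(kx_1,z)$ has frame $\Id$ and satisfies $m<M_0$, with $M_0$ independent of $\eps$. Its data converge in $C^\infty_{loc}$ to the limit stripe with $n=e_1$ and $\theta_0=0$. On this stripe, $Z$ and
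\[
\ell=\eps^{-1}\cD u+P
\]
tend to $0$ with all their derivatives.
\end{lem}

\begin{proof}
The expansion of $E_A$ is immediate. Inserting the limit stripe in \eqref{data}, with $U=\Id$, produces a profile in $\mathcal H^s$. So \eqref{sos} gives
\[
\eps^{-2}E_S\le F(\Pi)-1/g+C\sqrt\eps .
\]
By \eqref{rough}, the mean of $\mu$ on the stripe is bounded. Its period is bounded too, so $m<M_0$ everywhere. Being real, the stripe is close to $\cV_P$. By \eqref{class} its mode $0$ is diagonal, which allows the normalization $U=\Id$.

Lemma~\ref{l:reg} bounds all derivatives of the data. Averaging \eqref{sos} now yields the expansion of $E_S$, and shows that $|\Xi|^2$ has mean $O(\sqrt\eps)$. By Proposition~\ref{p:sos}(ii), every limit point of the data is a limit stripe. Since $w$ is even and independent of $x_2$, we get $w\to\pm g^{-1/2}\cos x_1$, and multiplication by $J_3$ fixes the sign. Since $w(x_1+\pi/k)=-w(x_1)$, every limit point of $1/k$ is an odd integer. Hence $k\to1$.

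At this point $Z\to0$ and $\eps\ell\to0$ in $C^\infty$. Regard all quantities as functions of $\theta=kx_1$. By symmetry $p=(p_1,0)$, and only two components of $\cD u$ and of $\ell$ can be nonzero. Those of $\sqrt2\,\cD u$ are $kp_1'+w$ and $p_1-kw'$. Let $\ell_1,\ell_2$ be those of $\ell$; the function $\ell_1$ is even. The energy is stationary with respect to $p_1$ and $w$, and also with respect to $k$, which is now an interior minimum point. In \eqref{sos}, the first variation of every term except $\eps^{-1}|\cD u+\eps P|^2$ is $o(1)$ or a divergence. We deduce that
\[
\ell_2-k\ell_1'\to0,\quad\ell_1+k\ell_2'\to0\quad\text{in }C^\infty,\qquad\int_0^{2\pi}(\ell_1p_1'-\ell_2w')\,d\theta\to0 .
\]
The first two relations give $\ell_1+k^2\ell_1''\to0$. Fourier expansion then shows that
\[
(\ell_1,\ell_2)=c\,(\cos\theta,-k\sin\theta)+o(1)\quad\text{in }C^\infty
\]
for some number $c=c(\eps,\beta)$. The third relation becomes $c\,(2\pi g^{-1/2}+o(1))=o(1)$, so $c\to0$.
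\end{proof}

\subsection{The distance to the stripes}\label{ss:dist}

Let $\sigma(\theta)$ denote the components $(p,w,h)$ of the data of $\Sigma$. Given two angle fields $\theta(x)$ and $\varphi(x)$, put $n=(\cos\varphi,\sin\varphi)$ and $\tau=n^\perp$. Let $\mathsf R_\varphi$ denote the action on the data of the rotation of angle $\varphi$ about $e_3$. Define
\begin{equation}\label{Y}
Y=\big(\partial_n\theta-k,\ \partial_\tau\theta,\ \partial_n\varphi,\ \partial_\tau\varphi,\ \Omega_n,\ \Omega_\tau,\ v\big),\qquad v=\mathsf R_{-\varphi}(p,w,h)-\sigma(\theta),
\end{equation}
where $\Omega_n,\Omega_\tau\in\mathfrak k$ are the components of $\Omega$ along $n,\tau$, written in the rotated basis. Set
\[
|Y|_j^2=\sum_{a+b\le j}|\partial_n^a\partial_\tau^bY|^2 .
\]
If $Y$ vanishes on a connected open set, then $A$ is a stripe there. Let $\Xi_S=\Xi_S(\theta,\varphi)$ be the value of $\Xi$ on the stripe of direction $\varphi$, at a point of phase $\theta$.

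When the $2$-jet of $w$ is close to that of a limit stripe, we choose the angles as follows. The vector $\pm n$ is the top eigenvector of $\nabla w\otimes\nabla w-w\nabla^2w$. The phase $\theta$ is the angle for which $(w,\partial_nw)$ is a positive multiple of $(w_\Sigma(\theta),kw_\Sigma'(\theta))$, where $w_\Sigma$ is the $w$-component of $\sigma$. On a stripe, this rule returns the true phase and direction. By Lemma~\ref{l:stripe}, $Y$ is then a smooth function of the jets of $\ba$. As $\eps\to0$ it converges smoothly to a function which vanishes on all limit stripes. The only ambiguities are the two \emph{changes of description}
\begin{equation}\label{amb}
(\theta,\varphi)\mapsto(-\theta,\varphi+\pi),\qquad(\theta,U)\mapsto(\theta+\pi,UJ_3),
\end{equation}
which preserve $|Y|_j$ and $|\Xi-\Xi_S|$.

\begin{lem}\label{l:coer}
Given $M\ge M_0$ and $j$, there are $\gamma_0,C>0$ such that the following holds for small $\eps$. Let $A$ be a solution with $B_5(x)\subset\cO_P$ and $\int_{B_5(x)}|\Xi|^2<\gamma_0$. Then $\theta$ and $\varphi$ are defined on $B_4(x)$, we have $|Y|_j\le1$ there, and
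\begin{equation}\label{coer}
|Y|_j^2(x)\le C\int_{B_3(x)}|\Xi-\Xi_S|^2+\frac1{60}\int_{B_3(x)}|Y|_j^2 .
\end{equation}
\end{lem}

\begin{proof}
Otherwise there is a sequence of counterexamples, with $x=0$, $\eps\to0$, $\gamma_0\to0$ and $C\to\infty$. By Lemma~\ref{l:reg}(i) and Proposition~\ref{p:sos}(ii), a subsequence of the data converges in $C^\infty_{loc}(B_5)$ to a limit stripe. So the angles are eventually defined on $B_4$, $|Y|_j\to0$ there, and it is \eqref{coer} which fails.

Let $s^2=\int_{B_3}|Y|_j^2$. Apply Poincar\'e's inequality first to $\varphi$, with mean $\varphi_0$, and then to $\theta-k(\cos\varphi_0,\sin\varphi_0)\cdot x$. This gives a stripe whose data $\tilde\ba$ satisfy $\|\ba-\tilde\ba\|_{L^2(B_3)}=O(s)$. By Lemma~\ref{l:reg}(ii), $\ba-\tilde\ba=O(s)$ in $C^\infty_{loc}(B_3)$. In particular $|Y|_j(0)=O(s)$. The failure of \eqref{coer} therefore implies
\[
s>0,\qquad|Y|_j^2(0)\ge s^2/60,\qquad\|\Xi-\Xi_S\|_{L^2(B_3)}=o(s).
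\]
Let $\dot\ba$ be a limit point of $(\ba-\tilde\ba)/s$. The difference $\Xi-\Xi_S$ vanishes for $\tilde\ba$. Multiply its first component by $\sqrt\eps$, divide by $s$, and recall that $\Xi_S\to0$ smoothly. In the limit we find that $\dot\ba$ solves the linearization of $\cD u=0$, $Z=0$. By Proposition~\ref{p:sos}(ii) it is tangent to the limit stripes. Hence $|Y|_j(0)=o(s)$, a contradiction.
\end{proof}

\begin{lem}\label{l:rem}
There is an integer $j$, independent of $\eps$, such that wherever the angles are defined and $|Y|_j\le1$,
\[
\eps^{-2}(e-E_S)-\dv X=|\Xi-\Xi_S|^2+\dv X'+o(1)\,|Y|_j^2 .
\]
The vector field $X'$ is invariant under \eqref{amb}, and $|X'|=o(1)$.
\end{lem}

\begin{proof}
Regard $\theta,\varphi,v,U$ as independent fields, and let
\[
r=\eps^{-2}(e-E_S)-\dv X-|\Xi-\Xi_S|^2 .
\]
By rotation invariance, $r$ is a function of $\theta$ and of the derivatives $\partial_n^a\partial_\tau^bY$ up to a fixed order $j$. By \eqref{sos},
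\[
r=\big(F(\Pi)-1/g-\eps^{-2}E_S\big)+\sqrt\eps\,r_1+2\,\Xi_S\cdot\Xi-|\Xi_S|^2 .
\]
We have $\Xi_S\cdot\Xi=\ell\cdot(\cD u+\eps P)+Z_S\cdot Z$, where $\ell$ and $Z_S$ are evaluated on the stripe. Lemma~\ref{l:stripe} thus shows that $r$ and all its derivatives are $o(1)$ on $\{|Y|_j\le1\}$.

The term $|\Xi-\Xi_S|^2$ vanishes to second order at $Y=0$. Stripes are solutions, they have energy $E_S$, and their wave number is stationary. So $r$ satisfies the hypotheses of Lemma~\ref{l:null}, which gives the result.
\end{proof}

\subsection{The proof of Theorem~\ref{t:main}}

The asymptotics are contained in Lemma~\ref{l:stripe}. Put $E_0=\min(E_S,E_A)=O(\eps^2)$. Since a minimizer exists for each lattice, it is enough to prove the inequality, and to find the cases of equality, when $A$ is a solution. Passing to a sublattice, we may assume that $\T$ has injectivity radius at least $100$.

\emph{Step 1: the region of large energy.} Let $L\ge1$ and $M\ge M_0$ be constants to be chosen. Define
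\[
\mathcal R=\{m\ge M\},\qquad\omega=\min\big\{1,e^{(3-\dist(\cdot,\mathcal R))/L}\big\},\qquad\chi=1-\omega,
\]
with $\omega=0$ if $\mathcal R$ is empty. Take a maximal $4$-separated subset of $\mathcal R$. The discs of radius $2$ around its points are disjoint, and on each of them $\omega=1$ and $\int\mu\ge M^2-1$. Hence
\begin{equation}\label{cover}
\int\omega\le\frac{CL^2}{M^2-1}\int\omega\mu .
\end{equation}
By Lemma~\ref{l:reg}(i) and Proposition~\ref{p:sos}(i), $|X|\le Cm^2$ on $\cO_P$, with $C$ independent of $M$. The function $\chi$ vanishes near $\mathcal R$, and $|\nabla\chi|\le\omega/L$. Since $\omega$ varies by a bounded factor on discs of radius $2$,
\[
\Big|\int_{\cO_P}\chi\dv X\Big|\le\frac CL\int\omega(1+\mu).
\]
We fix $L$ so that $C/L\le\frac14$. By \eqref{rough} and \eqref{cover}, we can then fix $M$ so large that
\begin{equation}\label{step1}
\eps^{-2}\int_\T(e-E_0)\ge\int\omega+\int_{\cO_P}\chi\rho+\mathcal I,
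\end{equation}
where
\[
\rho=\eps^{-2}(e-E_S)-\dv X,\qquad\eps^2\mathcal I=\int_{\cO_A}\chi(e-E_0)+(E_S-E_0)\int_{\cO_P}\chi .
\]
Lemma~\ref{l:reg}(iii) gives $\mathcal I\ge0$. By \eqref{sos} and \eqref{asy}, $\rho=|\Xi|^2+o(1)$ on $\cO_P$. From now on, constants may depend on $L$ and $M$.

\emph{Step 2: the defects.} Take $j$ from Lemma~\ref{l:rem} and $\gamma_0$ from Lemma~\ref{l:coer}. Let $\mathcal B$ be the set of points $x$ such that
\[
\text{either}\quad\dist(x,\mathcal R)\le20,\qquad\text{or}\quad B_{20}(x)\subset\cO_P\ \text{ and }\int_{B_5(x)}|\Xi|^2\ge\gamma_0 .
\]
Lemma~\ref{l:coer} applies at every point of $\cO_P\setminus\mathcal B$. Let $\mathsf n$ be the cardinality of a maximal $50$-separated subset of $\mathcal B$. Every neighbourhood of $\mathcal B$ of fixed width has area at most $C\mathsf n$. Define the Lipschitz function
\[
\zeta=\mathbf 1_{\cO_P}\min\big\{1,(\dist(\cdot,\mathcal B)-10)_+\big\}.
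\]
Near a point of $\mathcal B$ of the first kind there is a disc of radius $3$ on which $\omega=1$. At a point of the second kind which is not of the first, we have $\chi\ge c>0$ and $\zeta=0$ on $B_5(x)$. Also $\int_{\cO_P}(1-\zeta)\le C\mathsf n$. For small $\eps$ we conclude that
\begin{equation}\label{step2}
\frac12\int\omega+\int_{\cO_P}\chi(1-\zeta)\rho\ge c\,\mathsf n .
\end{equation}

\emph{Step 3: the striped region.} Let $\mathcal J=\int\zeta|\Xi-\Xi_S|^2$. Integrate \eqref{coer} over $\{\zeta>0\}$, noting that $|B_3|/60<\frac12$. The points of the $3$-neighbourhood of this set at which $\zeta\neq1$ lie outside $\mathcal B$, and within distance $11$ of it. They contribute at most $C\mathsf n$ to each integral on the right. After absorption we obtain
\begin{equation}\label{step3}
\int_{\{\zeta>0\}}|Y|_j^2\le C(\mathcal J+\mathsf n).
\end{equation}
On the support of $\zeta$ we have $\chi\ge c$. Moreover $\int|\nabla(\chi\zeta)|\le\int\omega+C\mathsf n$. Lemma~\ref{l:rem}, an integration by parts and \eqref{step3} give
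\[
\int\chi\zeta\rho\ge c\,\mathcal J-o(1)\Big(\int\omega+\mathsf n+\mathcal J\Big).
\]
Combining this with \eqref{step1} and \eqref{step2}, we find for small $\eps$ that
\[
\eps^{-2}|\T|\,\big(E(A)-E_0\big)\ge c\,(\mathsf n+\mathcal J)+\mathcal I\ge0 .
\]

\emph{Step 4: equality.} If $E(A)=E_0$, then $\mathsf n=\mathcal J=\mathcal I=0$. So $\mathcal R$ is empty, $\chi=1$, and $\T$ equals $\cO_P$ or $\cO_A$. In the first case $\zeta=1$ and \eqref{step3} gives $Y\equiv0$, so $A$ is a stripe. In the second case, Lemma~\ref{l:reg}(iii) shows that $q_+\equiv0$ and that $A$ takes its values among the uniform A phases. In particular $Ae_3=0$, and $A$ is constant as in Proposition~\ref{p:thin}. \qed

\section{The transition from the A phase}\label{s:first}

Strong-coupling corrections favour the A phase over the planar phase \cite{WS}. Accordingly we take $\beta=\beta^0+\delta\beta'$, where $\delta>0$ is small and $\beta'\in\R^5$ is any fixed vector with
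\[
b_0:=\beta'_P-\beta'_A>0 .
\]

\begin{thm}\label{t:first}
There are $\eps_0,\delta_0>0$ such that, for $0<\delta<\delta_0$, there exists
\[
t_c=1+(1+o(1))\sqrt{8gb_0\delta}\qquad(\delta\to0)
\]
with the following property. The ground states are the uniform A phases for $0<t<t_c$, the stripes for $t_c<t\le1+\eps_0$, and both for $t=t_c$.
\end{thm}

The stripes are close to $\cV_P$, which is at positive distance from $\cV_A$. So the order parameter jumps at $t_c$, and the transition is of first order.

\begin{proof}
Let $\eps_1=\sqrt{2gb_0\delta}$. For $\eps_1\le\eps\le\eps_0$, Theorem~\ref{t:main} applies with $\Gamma=|\beta'|/(2gb_0)$, and
\[
E_S-E_A=8b_0\delta-\eps^2/g+O(\eps^{5/2}).
\]
This function of $t$ is continuous, since $E_S$ is an infimum of affine functions. If $\eps_0$ and then $\delta_0$ are small, it is positive at $\eps_1$ and negative at $\eps_0$. Its largest zero $t_c$ has the stated asymptotics, and Theorem~\ref{t:main} settles the range $t\ge t_c$.

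For $t<t_c$, the difference between $E/t$ and the same quantity at $t_c$ is $(1/t-1/t_c)$ times the mean gradient energy. Also $E_A/t$ does not depend on $t$. Hence $E\ge E_A$, with equality only for constants which are ground states at $t_c$. These are the uniform A phases.
\end{proof}

\appendix

\section{Null Lagrangians near a periodic pattern}\label{a:null}

We use the notation of \eqref{Y}, with $\theta,\varphi,v,U$ independent. Three involutions fix every $\sigma(\theta)$: complex conjugation, the reflection $x_2\mapsto-x_2$, and the reflection $z\mapsto d-z$. Like the changes of description \eqref{amb}, they act linearly on $Y$.

\begin{lem}\label{l:null}
Let $r$ be a smooth function of $\theta\in\R/2\pi\mathbb Z$ and of $\partial_n^a\partial_\tau^bY$, $a+b\le j$. Suppose that $r$ and its derivatives up to order $j+2$ are bounded by $\eta$ on $\{|Y|_j\le1\}$, and that:
\begin{itemize}
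\item[(a)] $r$ is invariant under the three involutions and under \eqref{amb};
\item[(b)] at $\theta=kx_1$, $\varphi=0$, $v=0$, $U=\Id$, the first variation of $\int r$ vanishes for compactly supported variations of $\theta$ and $v$;
\item[(c)] for $\theta=k'x_1$, $\varphi=0$, $v=0$, $U=\Id$, the mean of $r$ is $O((k'-k)^2)$ as $k'\to k$.
\end{itemize}
Then $r=\dv X'+r'$ wherever $|Y|_j\le1$, with $X'$ invariant under \eqref{amb}, and
\[
|X'|\le C\eta,\qquad|r'|\le C\eta|Y|_j^2 .
\]
The constant $C$ depends only on $j$.
\end{lem}

\begin{proof}
Write $\simeq$ for equality modulo terms $\dv X'+r'$ obeying these bounds, where $X'$ is a smooth function of $\theta$, $\varphi$ and the derivatives of $Y$. By Taylor's formula,
\[
r\simeq c_0(\theta)+\sum_{a+b\le j}c_{ab}(\theta)\cdot\partial_n^a\partial_\tau^bY .
\]
We have $\dv n=\partial_\tau\varphi$ and $\dv\tau=-\partial_n\varphi$. If $T$ is a derivative of $Y$ of order less than $j$, expanding $\dv(cTn)$ and $\dv(cT\tau)$ gives
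\[
c(\theta)\partial_nT\simeq-kc'(\theta)T,\qquad c(\theta)\partial_\tau T\simeq0 .
\]
This removes all derivatives of $Y$. Next, for periodic $\phi$,
\[
\dv(\phi(\theta)n)=k\phi'+\phi'\,(\partial_n\theta-k)+\phi\,\partial_\tau\varphi .
\]
So we may replace $c_0$ by its mean, at the cost of terms linear in $Y$. Hence $r\simeq\bar c+c(\theta)\cdot Y$ with $\bar c$ constant.

By (a), we may average this relation over the symmetries. Let $\Omega^{ab}$ denote the entries of $\re\Omega$. Conjugation removes $\im\Omega$. The reflection in $z$ removes $\Omega^{13}$ and $\Omega^{23}$. The reflection in $x_2$ removes $\partial_\tau\theta$, $\partial_n\varphi$ and $\Omega^{12}_n$. There remains
\[
r\simeq\bar c+c_1\cdot v+c_2\,(\partial_n\theta-k)+c_3\,\partial_\tau\varphi+c_4\,\Omega_\tau^{12}.
\]
The first map in \eqref{amb} changes the signs of $\theta$, $\partial_\tau\varphi$ and $\Omega_\tau^{12}$. We may thus take $c_3$ and $c_4$ odd, so that they have periodic primitives. If $\gamma$ is $\nabla\varphi$ or $\Omega^{12}$, then $\curl\gamma=O(|Y|^2)$ by \eqref{flat}, and
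\[
\curl(\phi(\theta)\gamma)=\phi'\,(\partial_n\theta\,\gamma_\tau-\partial_\tau\theta\,\gamma_n)+\phi\curl\gamma=k\phi'\gamma_\tau+O(\|\phi\|_{C^1}|Y|^2).
\]
A curl is a divergence, so the terms with $c_3$ and $c_4$ are $\simeq0$.

Divergences and quadratic terms contribute neither to (b) nor to (c). Thus (b) gives $c_1=0$ and $c_2'=0$, and then (c) gives $\bar c=c_2=0$. Finally we average $X'$ over the group generated by \eqref{amb}.
\end{proof}

\section{The energy at leading order}\label{a:sos}

We prove Proposition~\ref{p:sos}.

\subsection{Expansion}

Insert \eqref{data} in \eqref{e}. The term $\sqrt\eps\,e_3\otimes u$ lies in the kernel of $\cW'(\Pi)$. In $q_+$, its cross term with $\eps h$ vanishes by the definition of $\mathbb H$. Its cross term with $\eps^{3/2}\Omega e_3\otimes u$ vanishes because $\re(e_3\cdot\Omega e_3)=0$. Therefore
\begin{equation}\label{exp}
\eps^{-2}e=\eps^{-1}|\cD u|^2-4w^2+F(\Pi)+Q+\sqrt\eps\,r_2,
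\end{equation}
where $r_2$ is a polynomial with bounded coefficients and
\[
Q=q_+(h)+\big\langle\Phi\big(\Pi\re h+(\Pi\re h)^T+u\otimes u\big)\big\rangle+\big\langle|\cW'(\Pi)(i\im h)|^2\big\rangle .
\]
In $q_+(h)$, the gradient of mode $0$ is understood as $\nabla h^{(0)}+\Omega\Pi$.

The matrix $u\otimes u$ has only the modes $0$ and $2$. Write the corresponding modes of the first two rows of $\re h$ as
\[
\big(H_0+H_2\cos2\kappa z\ \big|\ \kappa\,b\sin2\kappa z\big),\qquad H_0=H_0^T,\ H_2\in\R^{2\times2},\quad b\in\R^2 .
\]
Put $H=(H_0,H_2)$. Let $DH$ be $\nabla H$ with $\Omega^{12}(e_1\otimes e_2-e_2\otimes e_1)$ added to $\nabla H_0$, and compute $\dv H_0$ from $DH_0$. Averaging in $z$, we get
\[
Q=Q_0(H;\tfrac16p\otimes p,w^2)+Q_1(DH,b;2wp)+\tfrac32|\nabla b|^2+Q^\flat,
\]
with
\begin{align*}
Q_0(H;T,f)&=\Phi\big(\diag(2H_0+T,\tfrac f2)\big)+\tfrac12\Phi\big(\diag(H_2+H_2^T+T,-\tfrac f2)\big)+6|H_2|^2,\\
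Q_1(DH,b;\gamma)&=|DH_0|^2+2|\dv H_0|^2+\tfrac12|\nabla H_2|^2+|\dv H_2+6b|^2+6|b|^2+12|b+\tfrac\gamma{12}|^2 .
\end{align*}
The form $Q^\flat$ is nonnegative, does not involve $u$, and depends on the remaining components of $h$ and $\Omega$.

If $Q^\flat$ vanishes on a disc, so do these components. Indeed, that part of $h$ then takes its values in $\ker\cW'(\Pi)$, and its modes $j\ge2$ vanish by Lemma~\ref{l:q}. In mode $1$ we have $\mathbf w=0$ by Lemma~\ref{l:vac} and the definition of $\mathbb H$, hence $\mathbf p=\nabla\mathbf w=0$. Mode $0$ lies in $\mathfrak k\Pi$ and is orthogonal to it, so it vanishes. The corresponding components of $\Omega$ vanish too, since $\Omega\mapsto\Omega\Pi$ is injective on $\mathfrak k$.

\subsection{Identities for the Helmholtz equation}

Write $\equiv$ for equality modulo divergences of polynomials, polynomial multiples of $\cD u$ and its derivatives, and $\eps$ times polynomials. We may thus compute as if $p=\nabla w$, $\Delta w=-w$ and $\curl\Omega=0$. Set
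\[
f=w^2,\qquad N=w^2+|\nabla w|^2,\qquad\cF=\tfrac12N\,\Id-\nabla w\otimes\nabla w,\qquad y=-\tfrac14\Delta .
\]
Direct differentiation gives $N=2(1-y)f$, $\tr\cF=f$ and $\dv\cF=\nabla f$. So $\cF$ is curl-free and $\Delta\cF=\nabla^2f$. Moreover
\begin{equation}\label{T}
T:=\tfrac16\nabla w\otimes\nabla w=\tfrac16\big((1-y)(f\,\Id-\cF)-y\cF\big).
\end{equation}
We claim that
\begin{equation}\label{ids}
f\,(1-3y)f\equiv0,\qquad f\,(1-y)^2f\equiv\tfrac14N^2,\qquad f\,y(1-y)f\equiv\det\cF\equiv\tfrac18|\nabla N|^2 .
\end{equation}
The first relation follows from $\dv(w^3\nabla w)=3w^2|\nabla w|^2-w^4$, and the second is clear. With $s=w^2-|\nabla w|^2=2yf$, we have $f\,y(1-y)f\equiv\frac14Ns=\det\cF$.

Let $\mathsf C=-w\,\Id-\nabla^2w$ be the cofactor matrix of $\nabla^2w$. Then $\nabla N=-2\mathsf C\nabla w$ and $\mathsf C^2=-w\mathsf C-(\det\mathsf C)\Id$. Hence
\[
|\nabla N|^2=\nabla f\cdot\nabla N-4|\nabla w|^2\det\mathsf C .
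\]
The last term is $-\dv(|\nabla w|^2\mathsf C\nabla w)$, and $\nabla f\cdot\nabla N\equiv-N\Delta f=2Ns$. This proves \eqref{ids}.

\subsection{Completing the squares}

Identify $\mathsf a=(a_0,a_0',a_2,a_2')\in\R^4$ with the pair of matrices $\diag(a_j,a_j')$, $j=0,2$. Let $[\mathsf a]$ be the pair of fields $a_j\cF+a_j'(f\,\Id-\cF)$. For a number $y$, put $T_y=\frac16\diag(-y,1-y)$, and define
\[
Q_2(\mathsf a,\lambda)=3a_0^2+a_0'^2+\tfrac12(a_2^2+a_2'^2)+(a_2+6\lambda)^2+6\lambda^2+12(\lambda+\tfrac1{12})^2 .
\]
The constants in \eqref{g} are the values of two finite-dimensional quadratic problems:
\[
G_0=\min_{\mathsf a}Q_0(\mathsf a;T_0,1),\qquad G_1=\min_{\mathsf a,\lambda}\big\{Q_0(\mathsf a;T_1,1)+4Q_2(\mathsf a,\lambda)+24\lambda^2\big\}.
\]
The minimizers are
\[
\mathsf a^0=\big(-\tfrac1{16},-\tfrac7{48},\tfrac3{77},-\tfrac2{231}\big),\qquad
\mathsf a^1=\big(\tfrac2{177},-\tfrac3{59},\tfrac4{39},\tfrac3{65}\big),\quad\lambda=-\tfrac7{260}.
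\]
From now on $\lambda$ has this value. Define
\[
H^\circ=(1-y)[\mathsf a^0]+y[\mathsf a^1],\qquad H^*=[\mathsf a^1],\qquad b^*=\lambda\nabla f .
\]
Let $h^\circ(w)$ be the element of $\mathbb H$ with $H=H^\circ$, $b=b^*$, and all other components zero.

We expand $Q_0$ around $H^\circ$, and $Q_1+\frac32|\nabla b|^2$ around $(H^*,b^*)$, and examine the linear terms.
\begin{itemize}
\item By \eqref{T}, isotropy and the stationarity of $\mathsf a^0$, the coefficient of $H$ coming from $Q_0$ is $y[\partial_{\mathsf a}Q_0(\mathsf a^1;T_1,1)]$. After an integration by parts, the one coming from $Q_1$ is $4y[\partial_{\mathsf a}Q_2(\mathsf a^1,\lambda)]$. They cancel by the stationarity of $\mathsf a^1$.
\item The term linear in $\Omega^{12}$ is a multiple of $\Omega^{12}\cdot\nabla^\perp f$, which is $\equiv0$.
\item Since $\partial_\lambda Q_2=-12\lambda$, the coefficient of $b$ is $-12\lambda\nabla f-3\lambda\nabla\Delta f=-6\lambda\nabla N$.
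\end{itemize}
We obtain
\begin{equation}\label{sq}
\begin{split}
Q\equiv{}&Q^\flat+Q_0(H-H^\circ;0,0)+Q_1(DH-\nabla H^*,b-b^*;0)+\tfrac32|\nabla(b-b^*)|^2\\
&-6\lambda\nabla N\cdot(b-b^*)+R,
\end{split}
\end{equation}
where
\[
R=Q_0(H^*;T,f)-Q_0(H^*-H^\circ;0,0)+Q_1(\nabla H^*,b^*;\nabla f)+\tfrac32|\nabla b^*|^2 .
\]

By \eqref{T}, $R$ is an isotropic quadratic expression in the curl-free field $\cF$. We have $|\cF|^2=f^2-2\det\cF$, and $\cF:\Delta^i\cF\equiv f\Delta^if$ for $i\ge1$. Therefore
\[
R\equiv f\,\pi(y)f+c\det\cF
\]
for a polynomial $\pi$ and a constant $c$. This reduction is valid for every curl-free symmetric field $\cF$, so we may identify $\pi$ and $c$ on examples.

Taking $\cF=f(x_1)\,e_1\otimes e_1$ gives
\[
\pi(y)=Q_0(\mathsf a^1;T_y,1)-(1-y)^2Q_0(\mathsf a^1-\mathsf a^0;0,0)+4yQ_2(\mathsf a^1,\lambda)+24\lambda^2y^2 .
\]
This is a quadratic polynomial with $\pi(0)=G_0$ and $\pi(1)=G_1$. Its leading coefficient satisfies
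\[
c'\le Q_0(0;-\tfrac16\Id,0)+24\lambda^2=\tfrac23+24\lambda^2 .
\]
For the constant field $\cF=\diag(1,-1)$, the pair $H^\circ$ minimizes $Q_0(\cdot\,;T,0)$ and $R$ is the minimum value. Thus $-c=R\le Q_0(0;-\frac16\cF,0)=\frac13$.

Since $4g=G_0+G_1/2$, we can write
\[
\pi(y)=4g(1-y)^2-\tfrac12G_1(1-3y)+(4g-c')\,y(1-y).
\]
By \eqref{ids},
\[
R\equiv gN^2+c_*|\nabla N|^2,\qquad c_*=\tfrac18(4g-c'+c)\ge\tfrac18(3-1-24\lambda^2)>\tfrac15 .
\]
Also $-4w^2\equiv-2N$. Hence $Q-4w^2\equiv-1/g+|Z|^2$, where
\begin{equation}\label{Z}
\begin{split}
|Z|^2={}&g(N-1/g)^2+Q^\flat+Q_0(H-H^\circ;0,0)+Q_1(DH-\nabla H^*,b-b^*;0)\\
&+\tfrac32|\nabla(b-b^*)|^2+c_*|\nabla N|^2-6\lambda\nabla N\cdot(b-b^*).
\end{split}
\end{equation}
The term $Q_1$ is at least $18|b-b^*|^2$, and $36\lambda^2<72c_*$. So the right-hand side of \eqref{Z} is a nonnegative quadratic form, which dominates a fixed multiple of each of its nonnegative terms. We define $Z$ as the list of the arguments of this form, regarded as a vector in the associated Hilbert space.

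Integrating by parts the multiples of derivatives of $\cD u$, we arrive at an exact identity
\[
Q-4w^2=-1/g+|Z|^2+\dv X+2P\cdot\cD u+\eps r_3 ,
\]
with $r_3$ a polynomial. Every step respects the degrees in Proposition~\ref{p:sos}(i). Averaging over rotations and reflections makes $X$ and $P$ equivariant. Together with \eqref{exp} and
\[
\eps^{-1}|\cD u|^2+2P\cdot\cD u=\eps^{-1}|\cD u+\eps P|^2-\eps|P|^2,
\]
this proves \eqref{sos}.

\subsection{Rigidity}

On a limit stripe, $N=1/g$ and $(1-y)\cF$ is constant. So $\nabla H^\circ=\nabla H^*$, and $Z=0$.

Conversely, let $\cD u=0$ and $Z=0$ on a disc. By \eqref{Z}, we have $N=1/g$, $Q^\flat=0$, $H=H^\circ$ and $b=b^*$. The antisymmetric part of $DH_0=\nabla H_0^*$ gives $\Omega^{12}=0$. Thus $h=h^\circ(w)$ and $\Omega=0$. On a small disc where $w^2<1/g$, write $w=g^{-1/2}\cos\vartheta$. The equations $N=1/g$ and $\Delta w=-w$ become $|\nabla\vartheta|=1$ and $\Delta\vartheta=0$. So $\partial_1\vartheta-i\partial_2\vartheta$ is holomorphic with constant modulus, and $\vartheta$ is affine. By analyticity, $w$ is a plane wave on the whole disc.

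For the linearized system at $w=g^{-1/2}\cos(x_1+\theta_0)$, the same argument gives
\[
\dot p=\nabla\dot w,\qquad\Delta\dot w+\dot w=0,\qquad\dot h=dh^\circ(w)\dot w,\qquad\dot\Omega=0,\qquad\dot N=0 .
\]
The last equation is $w\dot w+\partial_1w\,\partial_1\dot w=0$. On a small disc where $\partial_1w\ne0$, it says that $\dot w=\phi(x_2)\,\partial_1w$ for some function $\phi$. The Helmholtz equation then gives $\phi''=0$. By analyticity, $\dot w$ is a combination of $\partial_1w$ and $x_2\partial_1w$, which are the derivatives with respect to $\theta_0$ and $n$. This completes the proof of Proposition~\ref{p:sos}. \qed

\end{document}
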